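\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\sRips}{\operatorname{sRips}}
\def\a{\alpha}
\def\g{\gamma}
\def\di{\partial}
\def\e{\varepsilon}
\def\s{\sigma}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\numberwithin{equation}{section}

\title[Selective Rips complexes and simple closed geodesics]
{Persistent homology with selective Rips complexes detects simple closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virk proved that selective Rips complexes detect a loop which is a geodesic circle, is a bottleneck loop, and has arbitrarily small geodesically convex neighborhoods. We show that they detect every simple bottleneck loop $\a$ in every locally compact geodesic space. For all large $n$, the complexes with $n+1$ clusters acquire a $(2n+3)$-dimensional homology class exactly when the cluster diameter passes $|\a|/(2n+2)$. On Riemannian manifolds the bottleneck condition can be dropped as well: every isolated simple closed geodesic with non-trivial local homology produces an endpoint of a bar at the same scale. For a generic metric on a closed manifold of dimension at least three, this detects the lengths of all prime closed geodesics. The proofs compare the two perfect matchings of an even polygon inscribed in $\a$.
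\end{abstract}

\maketitle

\section{Introduction}

The persistent homology (PH) of a geodesic space contains information about the lengths of its loops, often in unexpectedly high dimensions. The basic example is the circle, whose Rips complexes run through all odd-dimensional spheres \cite{AA}. This led Virk \cite{ZV2} to ask how much of the length spectrum of a space is encoded in PH.

The known answers concern geodesic circles, i.e., isometrically embedded circles $\a$.
\begin{enumerate}
\item A member of a shortest homology base terminates a $1$-dimensional class of the Rips filtration at $|\a|/3$ \cite{ZV1}.
\item A geodesic circle with a wide neighborhood that contracts onto it in a suitable way generates classes in dimension $2$ and in odd dimensions \cite{ZV2}.
\item The closest result to ours is \cite[Theorem 5.1]{ZV}. It uses the selective Rips complex $\sRips(X;a,n,b)$, whose simplices have diameter less than $a$ and split into $n+1$ clusters of diameter less than $b$. Let $X$ be geodesic, locally compact and semi-locally simply connected. Let $\a$ be a geodesic circle which is a bottleneck loop (a strict local minimum of length), has arbitrarily small geodesically convex neighborhoods, and is homologous to a combination of other loops of length at most $|\a|$. Then for $n=2$ and small $b$, a $2$-dimensional class is born at $a=|\a|/3$.
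\end{enumerate}
Selective Rips complexes were later used to reconstruct manifolds \cite{LV}, to detect local minima of the distance function \cite{GV}, and to detect certain geodesics on hyperbolic surfaces \cite{JV}. In the opposite direction, M\'emoli and Wang \cite{MW} showed that the Rips filtration of a compact space changes only at stationary values of the diameter.

Geodesic circles have length at most $2\diam(X)$, so they account for a bounded part of the length spectrum. Here we \textbf{detect simple loops of arbitrary length}. We keep the complexes of \cite{ZV}, but read the length from the parameter $b$ instead of $a$. Our \textbf{main results} are the following.
\begin{itemize}
\item Every simple bottleneck loop $\a$ in a locally compact geodesic space gives birth, for all large $n$, to a $(2n+3)$-dimensional class at exactly $b=|\a|/(2n+2)$ (Theorem \ref{ThmA}). No isometric embedding, convexity, homological condition or local simple connectivity is required.
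\item On a closed Riemannian manifold, a non-degenerate simple closed geodesic of any Morse index $\lambda$ starts a $(2n+3+\lambda)$-dimensional bar or ends a $(2n+2+\lambda)$-dimensional bar at the same scale. The range of $n$ is explicit, and is $n\ge 2$ for geodesic circles. Isolated degenerate geodesics contribute their local homology (Theorem \ref{ThmB} and Corollary \ref{CorBars}).
\item For a generic metric on a closed manifold of dimension at least three, the length of every prime closed geodesic is detected (Corollary \ref{CorGeneric}).
\end{itemize}

We also revisit the original scale $a=|\a|/3$. There convexity can be weakened to a condition which is automatic on complete Riemannian manifolds (Proposition \ref{PropThird}), but it cannot be omitted in general (Example \ref{ExConvex}). Further examples show that $n$ must depend on $\a$, and that the assumptions of simplicity and non-trivial local homology cannot be omitted. We do not prove a converse describing all endpoints of bars, and we do not treat self-intersecting geodesics on surfaces.

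The idea is to place $2n+2$ points evenly along $\a$. They can be grouped into $n+1$ small clusters in two ways, given by the two perfect matchings of a polygon. Both groupings are available at once only if all sides of the polygon are shorter than $b$. A Mayer--Vietoris map therefore leads from the homology of the selective Rips complex to the homology of a space of short polygons. This map plays the role that the local winding number plays in \cite{ZV}.

Section 2 contains preliminaries. In Section 3 we construct a cycle on the circle. In Section 4 we define the Mayer--Vietoris invariant and evaluate it on images of that cycle. Section 5 contains the main results, followed by a discussion of localization, the scale $|\a|/3$, and examples.

\section{Preliminaries}

Throughout, $X$ is a geodesic space, $B(x,r)$ is an open ball, $G$ is an Abelian group and $\FF$ is a field. A \textbf{geodesic} is a path whose length equals the distance between its endpoints. The term \textbf{closed geodesic} has its usual Riemannian meaning. Riemannian manifolds are connected and without boundary, with metrics of class at least $C^4$.

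Let $S=\RR/L\ZZ$, with geodesic distance $|s-t|$. We consider a loop $\a\colon S\to X$ of length $|\a|=L$, parameterized by arc length, and use the same symbol for its image. It is \textbf{simple} if it is injective.

\begin{definition}[{\cite[Definition 4.1]{ZV}}]
A finite set $\s\subset X$ is a simplex of the \textbf{selective Rips complex} $\sRips(X;a,n,b)$ if $\diam(\s)<a$ and $\s$ is a union of $n+1$ sets of diameter less than $b$. We allow $a=\infty$. For $b=0$ the complex is empty.
\end{definition}

\begin{definition}
The \textbf{width} $w(\a)$ is the largest $w\in[0,L/2]$ such that
$$d(\a(s),\a(t))\ge\min\{|s-t|,w\}\quad\text{for all } s,t\in S.$$
\end{definition}

Arcs of $\a$ of length at most $w(\a)$ are geodesics, and $\a$ is a geodesic circle iff $w(\a)=L/2$. If $\a$ is simple and all its sufficiently short arcs are geodesics, then $w(\a)>0$ by compactness.

\begin{definition}\label{DefBottle}
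The loop $\a$ is a \textbf{bottleneck loop} if there is $\e_0>0$ with the following property: every loop $\beta\colon S\to X$ with $|\beta|\le L$ and $\max_t d(\a(t),\beta(t))\le\e_0$ is contained in $\a$.
\end{definition}

In \cite{ZV} a bottleneck loop is the unique shortest loop of its free homotopy class in some neighborhood. In the spaces considered there, loops uniformly close to $\a$ are homotopic to $\a$ within that neighborhood (see \cite[Lemma 2.1]{ZV}). Hence those loops satisfy Definition \ref{DefBottle}.

\begin{lemma}\label{LemRigid}
Let $\a$ be a simple bottleneck loop. Then $w(\a)>0$. Moreover, for all large $N$ the following hold, where $c=L/N$ and $p_i=\a(ic)$ for $i\in\ZZ/N$.
\begin{enumerate}
\item The only point at distance at most $c$ from both $p_{i-1}$ and $p_{i+1}$ is $p_i$.
\item If $d(x_i,p_i)\le c/4$ and $d(x_i,x_{i+1})\le c$ for all $i$, then there is $s\in[-c/4,c/4]$ with $x_i=\a(ic+s)$ for all $i$.
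\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\ell<\min\{\e_0,L\}/2$. Replace an arc of $\a$ of length at most $\ell$ by a geodesic with the same endpoints. This moves the loop by at most $2\ell$ and does not lengthen it, so the geodesic lies in $\a$. Being injective and shorter than $L/2$, it is the original arc. Thus $w(\a)>0$, and (1) holds when $2c\le\ell$.

Assume also $2c<w(\a)$. A geodesic polygon $\beta$ with $\beta(ic)=x_i$ has length at most $L$ and is within $3c$ of $\a$, so it lies in $\a$. Hence $x_i=\a(ic+s_i)$ with $|s_i|\le c/4$. As $c\ge d(x_i,x_{i+1})=c+s_{i+1}-s_i$ for all $i\in\ZZ/N$, the $s_i$ are equal.
\end{proof}

We use the \textbf{acyclic carrier theorem} \cite[\S 13]{Mu}. Suppose each cell of a complex is assigned an acyclic subcomplex of another complex, monotonically with respect to inclusion. Then some augmentation-preserving chain map is carried by this assignment, and any two such maps are joined by a chain homotopy with the same carrier.

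Finally, let $X$ be compact, let $a\ge b$ be increasing bijections of $(0,\infty)$, and put $K_r=\sRips(X;a(r),n,b(r))$. For $r<r'$ the inclusion $K_r\to K_{r'}$ is contiguous to a map into a finite net, so it has finite rank on homology over $\FF$. Also $K_r=\bigcup_{r'<r}K_{r'}$. A persistence module with these two properties (q-tame and radical) is a direct sum of interval modules \cite{CCS}. The intervals are called \textbf{bars}.

\section{A cycle on the circle}

In this section we construct the cycle that will represent a loop. For $n=0$ the analogous phenomenon is the transition from $S^1$ to $S^3$ in nerves of circular arcs \cite{AAFPP}.

\textbf{Declarations for this section}:
\begin{enumerate}
\item $n\ge2$, $N=2n+2$ and $c=L/N$.
\item $q\ge3$ is a large integer and $M=Nq-1$. We call $L/M$ a \textbf{unit}, and $S_M\subset S$ is the set of its multiples. The length of $q$ units is $c'=c+c/M$.
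\item For $1\le j\le q$, $A_j$ is the complex of subsets of $S_M$ that can be covered by $n+1$ closed arcs of $j$ units each.
\item A subset of $S_M$ is \textbf{dense} if all gaps between its cyclically consecutive points are at most $q$ units long. The non-dense simplices of $A_q$ form a subcomplex $A'$.
\end{enumerate}

\begin{lemma}\label{LemVanish}
$H_N(A';\ZZ)=0$.
\end{lemma}

\begin{proof}
For $\s\in A'$ let $\Gamma(\s)\subset S_M$ be obtained by filling in all gaps of at most $q$ units. This set is monotone in $\s$. It consists of strings of consecutive points, separated by gaps of more than $q$ units. There are at most $n+1$ strings, since a covering arc of $\s$ meets at most one of them.

For $1\le j\le q$, the subcomplex $A_j[\Gamma(\s)]$ induced on this set lies in $A'$. We claim that it is contractible. Let $x$ be an end of a string and $x'$ its neighbor in that string. A covering arc through $x$ can be slid so that it starts at $x$ and contains $x'$, without losing any point of the strings. So the link of $x$ is a cone with apex $x'$, and deleting $x$ preserves the homotopy type. Repeating this leaves at most $n+1$ points, which span a simplex.

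By the acyclic carrier theorem there is a chain map carried by $\s\mapsto A_1[\Gamma(\s)]$. It is chain homotopic to the identity of $A'$, as both are carried by $\s\mapsto A_q[\Gamma(\s)]$. It vanishes in dimension $N$, because simplices of $A_1$ have at most $N$ vertices.
\end{proof}

Fix $\eta\in(0,c/4)$ and let $J_i\subset S$ be the open arc of radius $\eta$ around $ic$, for $i\in\ZZ/N$. A set is \textbf{spread} if it meets every $J_i$. An arc of length $c'$ meets at most two of the $J_i$, and these are adjacent. So a cover of a spread set by $n+1$ such arcs determines a perfect matching of the $N$-cycle. Its pairs $\{i,i+1\}$ have all $i$ even or all $i$ odd, and we call the cover \textbf{even} or \textbf{odd} accordingly. A spread set with covers of both kinds is dense.

For $k\in\ZZ$ put $v_k=kc'\in S_M$ and define the oriented simplices
$$T_k=[v_k,\dots,v_{k+N-1}],\qquad R_k=[v_k,\dots,v_{k+N}].$$
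Note that $v_{k+N}$ is one unit ahead of $v_k$, and that $v_{k+M}=v_k$.

\begin{lemma}\label{LemCycle}
For all large $q$ there is an integral $(N+1)$-cycle $z=z_e+z_o+z_r$ in $A_q$ such that:
\begin{enumerate}
\item the simplices of $z_e$ (of $z_o$) are spread and have an even (odd) cover;
\item no simplex of $z_r$ is spread;
\item $\di z_e\equiv\sum_{|k|<M/2}(-1)^kR_k$ modulo simplices that are not spread.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider
$$Y_k=[v_k,\dots,v_{k+N+1}],\qquad Y_k'=[v_{k-2},T_k,v_{k+N+1}].$$
Both are covered by the $n+1$ arcs
\begin{equation}\label{EqArcs}
[v_j,v_{j+1}],\qquad j=k+1,\ k+3,\ \dots,\ k+N-1.
\end{equation}
Indeed, $v_{k+N+1}$ lies in the first arc, $v_k$ in the last, and $v_{k-2}$ in the next to last.

Removing one of $v_{k+2},\dots,v_{k+N-1}$ from $Y_k$ leaves a gap of at least $2q-1$ units. Removing a vertex of $T_k$ from $Y'_k$ leaves a gap of at least $q+1$ units. As $N$ is even, modulo $A'$ we get
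\begin{align*}
\di Y_k&\equiv R_{k+1}-[v_k,T_{k+2}]+[T_k,v_{k+N+1}]-R_k,\\
\di Y'_k&\equiv[T_k,v_{k+N+1}]-[v_{k-2},T_k],
\end{align*}
and therefore
\begin{equation}\label{EqBoundary}
\di(Y_k-Y'_k)\equiv R_{k+1}-R_k+[v_{k-2},T_k]-[v_k,T_{k+2}].
\end{equation}
The integers $|k|<M/2$ represent each residue modulo $M$ once. Hence the boundary of $z'=\sum_{|k|<M/2}(Y_k-Y'_k)$ lies in $A'$. By Lemma \ref{LemVanish} there is a chain $z''$ in $A'$ such that $z=z'+z''$ is a cycle.

For $|k|<M/2$ and large $q$, the endpoints in \eqref{EqArcs} satisfy $|v_j-jc|=|j|c/M<3c/4$. So the arc $[v_j,v_{j+1}]$ can meet only $J_j$ and $J_{j+1}$. Put the spread simplices $Y_k,Y'_k$ into $z_e$ if $k$ is odd and into $z_o$ if $k$ is even. Distribute the spread simplices of $z''$ according to any choice of their covers, and let $z_r$ be the rest of $z$. This gives (1) and (2).

Modulo simplices that are not spread, $\di z_e\equiv-\di z_o$. So every spread simplex of $\di z_e$ has covers of both kinds and is dense. Its coefficient can therefore be computed modulo $A'$, by summing \eqref{EqBoundary} over odd $k$. The last two terms of \eqref{EqBoundary} telescope. The terms at the two ends of the range are not spread, as their vertices have $|v_j-jc|$ close to $c/2$. This proves (3).
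\end{proof}

For $|k|<M/2$, the simplex $T_k$ is spread iff all its indices $j$ satisfy $|j|c/M<\eta$. This happens on an interval $k_-<k<k_+$, and $R_k$ is spread iff $k_-\le k<k_+$. Let $t_k\in S^N$ be the tuple whose $i$-th entry is the vertex $v_j$ of $T_k$ with $j\equiv i \pmod N$. Let $I$ be the path with consecutive vertices $t_{k_-},\dots,t_{k_+}$. As $q\to\infty$, it converges uniformly to the path $s\mapsto(ic+s)_i$, $|s|\le\eta$.

Modulo faces that miss a residue class of indices, $\di R_k\equiv T_{k+1}+T_k$. Thus these $T_k$ and $R_k$ span the chain complex of $I$, shifted in dimension by $N-1$. Under this identification
$$R=\sum_{k_-\le k<k_+}(-1)^kR_k$$
is, up to sign, the fundamental class $[I]$ of $(I,\di I)$.

\section{Selective Rips complexes near a loop}

In this section we define a local invariant of homology classes and compute it on images of $z$.

\textbf{Assumptions and declarations for this section}: let $N=2n+2$, $c=L/N$, $p_i=\a(ic)$ for $i\in\ZZ/N$, and $K(a,b)=\sRips(X;a,n,b)$.
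\begin{enumerate}
\item Assume $2c<w(\a)$. In particular $n\ge2$.
\item Assume that the closed $2c$-neighborhood of $\a$ is compact.
\item Assume that $p_i$ is the only point at distance at most $c$ from both $p_{i\pm1}$.
\item Choose $\rho>0$ with $2c+4\rho<\min\{3c,w(\a)\}$, and open neighborhoods $W_i\subset B(p_i,\rho)$ of $p_i$.
\item Using (2) and (3), choose $\e\in(0,\rho/4)$ so that $W_i$ contains both $B(p_i,4\e)$ and $B(p_{i-1},c+2\e)\cap B(p_{i+1},c+2\e)$. Put $U_i=B(p_i,\e)$.
\item Assume $b\le c+\e$.
\end{enumerate}
Thus $d(p_i,p_{i+1})=c$ and $d(p_i,p_{i+2})=2c$, while $d(p_i,p_j)>2c+4\rho$ if $i$ and $j$ are at cyclic distance at least $3$. A finite set is \textbf{full} if it meets every $U_i$.

\begin{lemma}\label{LemMatch}
Let $\s$ be full and put $\s_i=\s\cap W_i$.
\begin{enumerate}
\item Suppose $\s$ is a union of $n+1$ sets of diameter less than $b$. Then each of them contains $\s_i\cup\s_{i+1}$ for some $i$ and meets no other $\s_j$. These $i$ are all even or all odd, and we call the cover \textbf{even} or \textbf{odd} accordingly.
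\item The set $\s$ has both an even and an odd cover iff $\s=\bigsqcup_i\s_i$ and $\diam(\s_i\cup\s_{i+1})<b$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For distinct non-adjacent $i,j$ we have $d(W_i,W_j)\ge 2c-2\rho>b$. So each covering set meets at most two of the $\s_i$, and these are adjacent. There are $2n+2$ non-empty sets $\s_i$. Hence each covering set meets exactly two of them, and each $\s_i$ meets exactly one covering set. This gives one of the two perfect matchings of the $N$-cycle.

(2) The condition is clearly sufficient. Suppose both covers exist. The bounds on diameters follow from (1). A point $x\in\s$ is at distance less than $c+2\e$ from $p_i$ and $p_{i+1}$ for some even $i$, and from $p_j$ and $p_{j+1}$ for some odd $j$. Then $d(p_i,p_j)<2c+4\rho$, so $j=i\pm1$. Thus $x\in B(p_{l-1},c+2\e)\cap B(p_{l+1},c+2\e)\subset W_l$ for some $l$.
\end{proof}

Let $\Pi(b)$ be the cell complex whose cells are the products of simplices $\s_0\times\dots\times\s_{N-1}$, where $\s_i\subset W_i$ is finite and non-empty and $\diam(\s_i\cup\s_{i+1})<b$ for all $i$. This is a local version of a Hom complex \cite{BK}. Its vertices are the polygons near $(p_i)_i$ with all sides shorter than $b$. Let $\Pi'(b)$ be the subcomplex of cells in which some $\s_i$ misses $U_i$.

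Let $C(b)$ be the chain complex of $K(\infty,b)$ modulo the simplices that are not full. Let $E(b)$ and $O(b)$ be its subcomplexes spanned by the simplices with an even and an odd cover respectively, and put $D(b)=E(b)\cap O(b)$. By Lemma \ref{LemMatch}(1) the sequence
\begin{equation}\label{EqMV}
0\to D(b)\to E(b)\oplus O(b)\to C(b)\to0
\end{equation}
is exact. By Lemma \ref{LemMatch}(2) the rule
$$[\s_0,\dots,\s_{N-1}]\mapsto(-1)^{\sum_i i\dim\s_i}\ \s_0\times\dots\times\s_{N-1}$$
identifies $D(b)$ with the cellular chain complex of $(\Pi(b),\Pi'(b))$, lowering dimensions by $N-1$.

\begin{definition}
Let $0\le b_0\le b$. The \textbf{matching invariant}
$$\Omega\colon H_j\big(K(a,b),K(a,b_0);G\big)\to H_{j-N}\big(\Pi(b),\Pi(b_0)\cup\Pi'(b);G\big)$$
is the natural map to the homology of $C(b)/C(b_0)$, followed by the connecting homomorphism of the quotient of \eqref{EqMV} by the same sequence for $b_0$.
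\end{definition}

By construction, $\Omega$ commutes with the maps induced by increasing $a$, $b$ and $b_0$.

Now let $(Z,Z_0)$ be a compact polyhedral pair and let $b_0\le c<b$. Let $\g_u\colon S\to X$, $u\in Z$, be a continuous family of $1$-Lipschitz loops such that:
\begin{itemize}
\item $d(\g_u(t),\a(t))<\e$ for all $u$ and $t$;
\item the union of the loops has diameter less than $a$;
\item if $Z_0\ne\emptyset$, the loops $\g_u$, $u\in Z_0$, have a common Lipschitz constant smaller than $b_0/c$.
\end{itemize}
Apply Section 3 with $\eta=2\e$. Triangulate $Z$ and define $e(u,t_k)\in X^N$, for vertices $u$ of $Z$, by applying $\g_u$ to each entry of $t_k$.

\begin{proposition}\label{PropFamily}
If $q$ is large and the triangulation is fine, then $e$ extends, affinely in each of the two variables on every cell, to a map
$$e\colon(Z,Z_0)\times(I,\di I)\to\big(\Pi(b),\Pi(b_0)\cup\Pi'(b)\big).$$
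For every $\zeta\in H_k(Z,Z_0;G)$ there is $Q\in H_{k+N+1}(K(a,b),K(a,b_0);G)$ with $\Omega(Q)=e_*(\zeta\times[I])$.
\end{proposition}

\begin{proof}
For a simplex $\Delta$ of $Z$ and $\s\subset S$ put
$$\Delta(\s)=\{\g_u(t): u\text{ is a vertex of }\Delta,\ t\in\s\}.$$
Since $c'\to c$, we may assume that for every arc $\s$ of length $c'$ the set $\Delta(\s)$ has diameter less than $b$, and less than $b_0$ if $\Delta\subset Z_0$. Furthermore,
\begin{equation}\label{EqSpread}
\g_u(t)\in U_i\ \Longrightarrow\ t\in J_i,\qquad\qquad |t-ic|<3\e\ \Longrightarrow\ \g_u(t)\in W_i.
\end{equation}
A cell of $I$ is a product $\prod_i\s_i$, where $\s_i$ is within $3\e$ of $ic$ and $\s_i\cup\s_{i+1}$ lies in an arc of length $c'$. So $\prod_i\Delta(\s_i)$ is a cell of $\Pi(b)$. It lies in $\Pi(b_0)$ if $\Delta\subset Z_0$. For the endpoints of $I$, which are not spread, it lies in $\Pi'(b)$. This proves the first claim, and these cells form an acyclic carrier for $e$.

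Triangulate $A_q\times Z$ in the standard way. The cross product followed by the vertex map $(t,u)\mapsto\g_u(t)$ is a chain map
$$\Phi\colon C_*(A_q)\otimes C_*(Z)\to C_*(K(a,b)),$$
and $\Phi(\s\otimes\Delta)$ is supported in $\Delta(\s)$. Represent $\zeta$ by a relative cycle. Then $\Phi(z\otimes\zeta)$ is a cycle modulo $K(a,b_0)$.

By \eqref{EqSpread}, $\Delta(\s)$ is not full unless $\s$ is spread, and an even (odd) cover of $\s$ induces an even (odd) cover of each full face of $\Delta(\s)$. So in $C(b)$ we have
$$\Phi(z_e\otimes\zeta)\in E(b),\quad \Phi(z_o\otimes\zeta)\in O(b),\quad \Phi(z_r\otimes\zeta)=0,\quad \Phi(z_e\otimes\di\zeta)\in E(b_0).$$
By Lemma \ref{LemCycle}(3), the connecting homomorphism sends $\Phi(z\otimes\zeta)$ to $\pm\Phi(R\otimes\zeta)$.

Restrict $\Phi$ to the faces of the spread $R_k$ and discard the simplices that miss some $W_i$. After the shift by $N-1$ we obtain a chain map $C_*(I)\otimes C_*(Z)\to C_*(\Pi(b))$. It agrees with $e$ on vertices and has the same acyclic carrier. Hence $\Phi(R\otimes\zeta)$ represents $\pm e_*(\zeta\times[I])$, and we take $Q=\pm[\Phi(z\otimes\zeta)]$.
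\end{proof}

\section{Detection of simple closed geodesics}

We now turn the matching invariant into a detection result, first for bottleneck loops and then for closed geodesics of any index.

\begin{theorem}\label{ThmA}
Let $\a$ be a simple bottleneck loop in a locally compact geodesic space $X$, and let $G$ be an Abelian group. For every sufficiently large $n$ there is a bound $b_1>c=|\a|/(2n+2)$ and there are homomorphisms
$$\omega\colon H_{2n+3}(\sRips(X;a,n,b);G)\to G,\qquad a>\diam(\a),\quad 0<b\le b_1,$$
with the following properties:
\begin{enumerate}
\item they commute with the inclusion induced maps;
\item $\omega$ is surjective for $b>c$;
\item $\omega=0$ for $b\le c$.
\end{enumerate}
In particular, if $G\neq0$, then at each $b\in(c,b_1]$ there is a class whose image at $b_1$ is non-trivial and does not come from any scale $b\le c$.
\end{theorem}

\begin{proof}
Take $n$ so large that Lemma \ref{LemRigid} applies to $N=2n+2$ and the assumptions of Section 4 hold. By Lemma \ref{LemRigid}(2), $\Pi(c)$ is empty.

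Let $h(x)=d(x,p_{-1})-c$, so that $h(\a(s))=s$ for $|s|\le c/4$. Define $\bar h\colon\Pi(b)\to\RR$ on each cell by extending $h$ affinely over the factor $\s_0$. We claim that for some $b_1\in(c,c+\e]$ the function $\bar h$ has no zero on $\Pi'(b_1)$.

Otherwise, for a sequence of scales $b$ decreasing to $c$, some cell of $\Pi'(b)$ has vertices $(x_0,x_1,\dots,x_{N-1})$ and $(x'_0,x_1,\dots,x_{N-1})$ with $h(x_0)\le0\le h(x_0')$. Pass to a convergent subsequence. By Lemma \ref{LemRigid}(2) the limits are $(\a(ic+s))_i$ and $(\a(ic+s'))_i$, with $s\le0\le s'$. They share the entry $i=1$, so $s=s'=0$. This is impossible, since every vertex of $\Pi'(b)$ has an entry with $d(x_i,p_i)\ge\e$.

Define $\omega$ as the composition
$$H_{N+1}(K(a,b);G)\xrightarrow{\ \Omega\ }H_1(\Pi(b),\Pi'(b);G)\xrightarrow{\ \bar h_*\ }H_1(\RR,\RR\setminus\{0\};G)=G.$$
Property (1) holds by naturality, and (3) holds as $\Pi(c)=\emptyset$. For (2) apply Proposition \ref{PropFamily} to the single loop $\a$, with $Z_0=\emptyset$ and $b_0=0$. The path $\bar h\circ e$ runs from a value near $-\eta$ to a value near $\eta$, so it generates $H_1(\RR,\RR\setminus\{0\};\ZZ)$.
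\end{proof}

Next let $\a$ be a simple closed geodesic in a complete Riemannian manifold, and suppose $2c<w(\a)$. The arc from $p_{i-1}$ to $p_{i+1}$ extends to a longer minimizing arc. Hence it has no conjugate points and is the only geodesic between its endpoints, so the assumptions of Section 4 hold.

We recall the local homology of $\a$, using broken geodesics as in \cite[\S16]{Mi}. Let $\theta$ be the nearest point projection of a tubular neighborhood of $\a$ to $S$. On the manifold $\Sigma=\prod_i\theta^{-1}(ic)$, near $p=(p_i)_i$, consider the perimeter
$$f(x)=\sum_i d(x_i,x_{i+1}).$$
Its critical points are the closed geodesics close to $\a$. We call $\a$ \textbf{isolated} if $p$ is an isolated critical point. Put $F=\{f\le L\}$. The \textbf{local homology} of an isolated $\a$ is
$$\mathcal H_k(\a)=H_k(F,F\setminus\{p\};\FF).$$
It is finite-dimensional \cite{GM}. The Hessian of $f$ at $p$ is the index form on broken normal Jacobi fields. So if $\a$ is non-degenerate of Morse index $\lambda$, then it is isolated, $\mathcal H_\lambda(\a)=\FF$, and the other groups vanish.

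\begin{theorem}\label{ThmB}
Let $\a$ be an isolated simple closed geodesic in a complete Riemannian manifold $X$. Let $n+1>|\a|/w(\a)$, $c=|\a|/(2n+2)$ and $k\ge0$. Then there are a bound $b_1>c$ and a linear map
$$\Theta\colon H_{k+2n+3}\big(\sRips(X;\infty,n,b_1),\sRips(X;\infty,n,c);\FF\big)\to\mathcal H_k(\a)$$
with the following property. For each $a>\diam(\a)$ there is $b_0<c$ such that, for all $b\in(c,b_1]$, the map induced by $\Theta$ on
$$H_{k+2n+3}\big(\sRips(X;a,n,b),\sRips(X;a,n,b_0);\FF\big)$$
is surjective.
\end{theorem}

\begin{proof}
\textbf{Step 1: convex charts.} Put $d_\pm=d(\cdot,p_{i\pm1})$, $\xi=(d_--d_+)/2$ and $\mu=(d_-+d_+)/2$. Since $d\xi(\a')=1$, there is a chart around $p_i$ with first coordinate $\xi$. The function $\mu$ is minimal along $\a$. As there are no conjugate points, its Hessian at $p_i$ is positive semidefinite with kernel spanned by $\a'$. In the chart, the Hessians of $d_\pm^2=(\mu\mp\xi)^2$ at $p_i$ equal $2\,d\xi^2+2c\operatorname{Hess}\mu$, which is positive definite. We may thus take the $W_i$ to be arbitrarily small coordinate balls, such that $d(\cdot,y)^2$ is convex on $W_i$ for all $y\in W_{i\pm1}$.

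Put $W=\prod_iW_i$. Taking convex combinations in the charts defines a map $m\colon\Pi(b)\to W$. If $x$ lies in the image of a cell $\prod_i\s_i$, then applying convexity once, and then again, gives
\begin{equation}\label{EqConvex}
d(y,x_{i\pm1})<b\ \text{ for all }y\in\s_i,\qquad\text{and}\qquad d(x_i,x_{i+1})<b.
\end{equation}

\textbf{Step 2: a map from $W$ to $F\times\RR$.} For $x\in X^N$ near $p$, the geodesic polygon with vertices $x_i$ crosses each hypersurface $\theta^{-1}(ic)$ once, transversally and in cyclic order. The crossing points define a continuous map $x\mapsto P(x)\in\Sigma$. It is the identity on $\Sigma$, and $f(P(x))\le\sum_id(x_i,x_{i+1})$.

There is also a continuous map $\pi$ from a neighborhood of $p$ in $\Sigma$ to $F$ which fixes the points of $F$. It follows the negative gradient of $f$ until $f\le L$. Indeed, $|\nabla f|$ is bounded away from zero on each small spherical shell around $p$. So trajectories starting close enough to $p$ stay in any prescribed neighborhood of $p$ while $f\ge L$. They reach $F$ in finite time or converge to $p$. The same estimate gives continuity at the points of $\pi^{-1}(p)$, and transversality gives it elsewhere.

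Choose the $W_i$ so small that
$$\Psi(x)=\big(\pi(P(x)),\theta(x_0)\big)\in F\times\RR$$
is defined on the closure $\overline W$, with $\theta(x_0)$ taken in $(-c/2,c/2)$. We claim that
\begin{equation}\label{EqOnlyP}
x\in\overline W,\quad \max_id(x_i,x_{i+1})\le c,\quad\Psi(x)=(p,0)\qquad\Longrightarrow\qquad x=p.
\end{equation}
Here $P(x)\in F$, so $P(x)=p$. The polygon of $x$ passes through all $p_i$ in order and has length at most $L$, hence it is $\a$. Thus $x_i=\a(ic+s_i)$ with $s_{i+1}\le s_i$ for all $i\in\ZZ/N$ and $s_0=0$. This proves \eqref{EqOnlyP}.

\textbf{Step 3: the map $\Theta$.} By \eqref{EqConvex} and \eqref{EqOnlyP}, $\Psi\circ m$ omits $(p,0)$ on $\Pi(c)$. It also omits $(p,0)$ on $\Pi'(b_1)$ for some $b_1\in(c,c+\e]$. Otherwise we let $b$ decrease to $c$ and pass to a limit in \eqref{EqConvex}. We obtain a point $x$ as in \eqref{EqOnlyP}, an index $i$, and a point $y\notin U_i$ with $d(y,x_{i\pm1})\le c$. Then $x=p$, and hence $y=p_i$, a contradiction.

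Define $\Theta=(\Psi\circ m)_*\circ\Omega$. It takes values in
$$H_{k+1}\big((F,F\setminus\{p\})\times(\RR,\RR\setminus\{0\});\FF\big)\cong\mathcal H_k(\a).$$

\textbf{Step 4: surjectivity.} Choose a compact polyhedral pair and a map $\iota\colon(Z,Z_0)\to(F,F\setminus\{p\})$ which is surjective on $H_k$. By excision its image may be taken arbitrarily close to $p$. After following the negative gradient for a short time, we may assume $f\circ\iota<L$ on $Z_0$.

Let $\g_u\colon S\to X$ be the polygon of $\iota(u)$, starting at the vertex $\iota(u)_0$ and having constant speed $f(\iota(u))/L\le1$. If $\iota(Z)$ is close enough to $p$, this family satisfies the assumptions of Proposition \ref{PropFamily} for some $b_0<c$ and every $b\in(c,b_1]$. Identify $I$ with $[-\eta,\eta]$. It suffices to show that $\Psi\circ m\circ e$ is homotopic, as a map of pairs, to $(u,s)\mapsto(\iota(u),s)$.

As $q$ grows and the triangulation is refined, $m\circ e$ converges uniformly to
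$$e_0(u,s)=(\g_u(ic+s))_i\in W.$$
On the compact set $(Z_0\times I)\cup(Z\times\di I)$ we have $e_0\neq p$, so by \eqref{EqOnlyP} the map $e_0$ avoids the closed set $\Psi^{-1}(p,0)$ there. The straight line homotopy in $W$ therefore allows us to replace $m\circ e$ by $e_0$.

We deform the two components of $\Psi\circ e_0$ separately. In the first, slide each point $\g_u(ic+s)$ along $\g_u$ to the vertex $\iota(u)_i$. The tuple stays in $W$ and its perimeter stays at most $f(\iota(u))$. So for $u\in Z_0$ its image under $\pi\circ P$ is never $p$. The deformation ends at $\iota(u)$. The second component $\theta(\g_u(s))$ has the sign of $s$ when $s=\pm\eta$, provided $\iota(Z)$ is close to $p$. We deform it linearly to $s$.
\end{proof}

For compact spaces and field coefficients, the two theorems locate endpoints of bars.

\begin{corollary}\label{CorBars}
Let $X$ be compact, let $a\ge b$ be increasing bijections of $(0,\infty)$, and consider the persistent homology over $\FF$ of $K_r=\sRips(X;a(r),n,b(r))$. Suppose $b(r_0)=|\a|/(2n+2)$ and $a(r_0)>\diam(\a)$.
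\begin{enumerate}
\item If $\a$ and $n$ are as in Theorem \ref{ThmA}, then a $(2n+3)$-dimensional bar starts at $r_0$.
\item If $\a$ and $n$ are as in Theorem \ref{ThmB}, then for each $k$ the number of $(k+2n+3)$-dimensional bars starting at $r_0$ plus the number of $(k+2n+2)$-dimensional bars ending at $r_0$ is at least $\dim\mathcal H_k(\a)$.
\end{enumerate}
This applies to $\sRips(X;r,n,sr)$ for every $0<s<1/(n+1)$, with $r_0=|\a|/((2n+2)s)$.
\end{corollary}

\begin{proof}
Fix $r_+>r_0$ with $b(r_+)\le b_1$, and let $r\in(r_0,r_+)$. Let $\mathcal B_j(r)$ be the family of $j$-dimensional bars that contain $r$ and $r_+$ but not $r_0$. These families are finite and shrink as $r$ decreases to $r_0$. So they stabilize at a family of bars starting at $r_0$. In case (1), Theorem \ref{ThmA} shows that each $\mathcal B_{2n+3}(r)$ is non-empty.

In case (2) put $j=k+2n+3$. By Theorem \ref{ThmB} there is $r_-<r_0$, independent of $r$, such that the image $V$ of $H_j(K_r,K_{r_-})$ in $H_j(K_{r_+},K_{r_0})$ has dimension at least $\dim\mathcal H_k(\a)$. Let $\mathcal D(r)$ be the family of $(j-1)$-dimensional bars that contain $r_-$ and $r_0$ but not $r$. These finite families stabilize at a family of bars ending at $r_0$.

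Consider the boundary map $V\to H_{j-1}(K_{r_0})$. Its image consists of classes that come from $K_{r_-}$ and vanish in $K_r$, so it has dimension at most $|\mathcal D(r)|$. By the exact sequence of $(K_r,K_{r_0})$, its kernel lies in the image of $H_j(K_r)$ in $H_j(K_{r_+})/\operatorname{im}H_j(K_{r_0})$, which has dimension $|\mathcal B_j(r)|$. Hence $\dim V\le|\mathcal B_j(r)|+|\mathcal D(r)|$.

The last statement follows from $\diam(\a)\le|\a|/2$.
\end{proof}

For a geodesic circle we have $|\a|/w(\a)=2$. So the filtration $\sRips(X;r,2,sr)$ used in \cite{ZV}, with any one $s<1/3$, detects all non-degenerate geodesic circles of a closed Riemannian manifold, whatever their indices.

\begin{corollary}\label{CorGeneric}
Let $X$ be a closed manifold of dimension at least three with a $C^l$-generic Riemannian metric, $l\ge4$. Let $\a$ be any prime closed geodesic and let $\lambda$ be its index. Then for all large $n$ and all $0<s<1/(n+1)$, the value $r=|\a|/((2n+2)s)$ starts a $(2n+3+\lambda)$-dimensional bar or ends a $(2n+2+\lambda)$-dimensional bar of $\{H_*(\sRips(X;r,n,sr);\FF)\}_{r>0}$.
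\end{corollary}

\begin{proof}
For a generic metric all closed geodesics are non-degenerate, by the bumpy metric theorem of Abraham and Anosov \cite{An}. In dimension at least three, generically all prime closed geodesics are simple \cite[Theorem 1]{Ra}. Now apply Corollary \ref{CorBars}(2).
\end{proof}

\subsection{Localizing bottleneck loops}

In the setting of Theorem \ref{ThmA}, suppose $\omega(Q)\ne0$ at scale $b$. Then $\Omega(Q)\neq0$, so every cycle representing $Q$ contains a simplex with a face in $D(b)$. That face contains points $x_i\in W_i$ with $d(x_i,x_{i+1})<b$ for all $i$. By Lemma \ref{LemRigid}(2) and compactness, as $b$ decreases to $c$ such tuples approach the evenly spaced $(2n+2)$-tuples on $\a$. Thus every representative contains an approximate sample of the loop within a single simplex.

\subsection{The scale $|\a|/3$}

The conclusion of \cite[Theorem 5.1]{ZV} itself holds under weaker assumptions. The cycle below is a variant of the one constructed in \cite{ZV2,ZV}, and the cocycle is a form of the local winding number.

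\begin{proposition}\label{PropThird}
Let $\a$ be a simple bottleneck loop in a geodesic space $X$. Assume that:
\begin{enumerate}
\item each arc of $\a$ of length $L/3$ is the only geodesic between its endpoints;
\item some compact set contains all geodesics between points of some neighborhood of $\a$;
\item $g[\a]=\sum_ig_i[\beta_i]$ in $H_1(X;G)$, where $g\ne0$ and the loops $\beta_i$ have length at most $L$ and differ from $\a$ as sets.
\end{enumerate}
Then there are $B_1>L/3$, $B_2>0$ and a $2$-cycle $C$, made of triangles of diameter at most $L/3$, with the following property. For $L/3<a\le B_1$ and $0<b\le B_2$, the class of $C$ in $H_2(\sRips(X;a,2,b);G)$ is non-trivial and cannot be represented by triangles of diameter less than $L/3$.
\end{proposition}

Conditions (1) and (2) follow from the assumptions of \cite{ZV}. They also hold for every loop with $w(\a)>L/3$ in a complete Riemannian manifold, in particular for every geodesic circle there.

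\begin{proof}
Let $\mathcal T\subset X^3$ consist of the triples $\tau_t=(\a(t),\a(t+L/3),\a(t+2L/3))$. Suppose triples of diameter at most $L/3$ converge to $\tau_t$. By (1), (2) and the Arzel\`a--Ascoli theorem, geodesic triangles on them converge uniformly to $\a$, and so eventually lie in $\a$. Their sides are then three arcs of length at most $L/3$ that cover $\a$. Hence the triples eventually belong to $\mathcal T$.

Use the maximum metric on $X^3$. Choose $B_2\in(0,L/9)$ so that the closed $2B_2$-neighborhood of $\mathcal T$ is compact, is disjoint from its image under a transposition, and contains no triple of diameter at most $L/3$ outside $\mathcal T$. By compactness there is $B_1>L/3$ such that all triples of diameter less than $B_1$ in this neighborhood lie in the open $B_2$-neighborhood $\mathcal T'$ of $\mathcal T$.

Define a $2$-cochain $\nu$ to be $1$ on $\mathcal T'$, $-1$ on the transposed triples, and $0$ elsewhere. Each $3$-simplex has the form $[x,x',y,y']$ with $d(x,x')<B_2$. The cochain vanishes on the two faces containing both $x$ and $x'$, and $\nu(x,y,y')=\nu(x',y,y')$ by the choice of $B_1$. So $\nu$ is a cocycle. It vanishes on triangles of diameter less than $L/3$.

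For a loop $\beta$ of length at most $L$, take six evenly spaced points on it. Let $\Xi(\beta)$ be the $2$-chain that fills this hexagon by a central triangle on alternate vertices and three outer triangles. Subdividing a singular chain that realizes (3), we complete $g\,\Xi(\a)-\sum_ig_i\,\Xi(\beta_i)$ to a cycle $C$ using triangles of diameter less than $L/3$. No outer triangle is an ordering of some $\tau_t$. By (1), neither is the central triangle of any $\beta_i$. Hence $\nu(C)=g\ne0$.
\end{proof}

\subsection{Examples}

\begin{example}[Convexity cannot be omitted at the scale $|\a|/3$]\label{ExConvex}
Let $L=3$. Define $\psi(t)=\min\{t,0.7\}$ on $[0,0.8]$ and $\psi(t)=t-0.1$ on $[0.8,1.5]$. Then $\psi(|s-s'|)$ is a metric on $S$, because $\psi$ is non-decreasing, $1$-Lipschitz, equal to the identity on $[0,0.7]$, and at most $1.4$. Let $\kappa$ embed this metric space isometrically in a Banach space, with $\kappa(0)=0$. The closed convex hull $Y$ of the image is compact.

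Give $S\times[0,0.05]$ the length element $(1+u)|ds|+|du|$, and glue its top circle to $Y$ by $\kappa$. The resulting length space $X$ is compact, geodesic, contractible and locally contractible. The bottom circle $\a$ is a bottleneck loop, both in our sense and in that of \cite{ZV}.

For $x=(s,u)$ put $\bar x=\kappa(s)$ and $t(x)=0.05-u$. For $x\in Y$ put $\bar x=x$ and $t(x)=0$. The shortest path from $x$ to $x'$ that meets $Y$ has length
$$D(x,x')=t(x)+t(x')+\|\bar x-\bar x'\|,$$
while a path within the cylinder has length at least $|s-s'|$. It follows that $\a$ is a geodesic circle. Thus all assumptions of \cite[Theorem 5.1]{ZV} other than convexity hold. It also follows that $d=D$ whenever $d\ge0.8$. Indeed, $d<D$ gives $|s-s'|\le d<0.1+\psi(|s-s'|)$, which forces $d<0.8$.

For $0<\delta<0.02$ define $\varphi(s,u)=(s,u+\delta)$ if $t(s,u)>\delta$, and $\varphi(x)=(1-\delta/3)\bar x$ at all other points. This map moves points by less than $2\delta$. If $D(x,x')\ge0.8$, it decreases $D(x,x')$ by at least $2\delta$, $\delta/2$ or $\delta/4$, according to whether two, one or none of the points are of the first kind. Hence $d(x,x')<1+\delta/4$ implies $d(\varphi(x),\varphi(x'))<1$. So for all $n$ and $b$ the inclusion
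$$\sRips(X;1+\delta/4,n,b)\to\sRips(X;1+5\delta,n,b+4\delta)$$
is contiguous to a map into $\sRips(X;1,n,b+4\delta)$. As $\delta$ is arbitrarily small and the $2$-skeleton for $n=2$ does not depend on $b$, the conclusion of \cite[Theorem 5.1]{ZV} fails. Theorem \ref{ThmA} does detect $\a$.
\end{example}

\begin{example}[An undetectable simple closed geodesic]
Give $\RR^2$ a smooth metric $dr^2+\chi(r)^2d\theta^2$, where $\chi'\ge0$ vanishes only at $r=1$. The function $r$ is convex along geodesics, so the parallel $r=1$ is the only prime closed geodesic. It is simple and isolated. The maps $(r,\theta)\mapsto(tr,\theta)$, $t\in[0,1]$, are $1$-Lipschitz. On a finite subcomplex of a selective Rips complex, nearby values of $t$ give contiguous maps. By this argument of Hausmann \cite{Ha}, all selective Rips complexes of the surface are contractible. So some condition, such as non-trivial local homology, is needed for detection.
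\end{example}

\begin{example}[The roles of simplicity and of $n$]
Let $X$ be a wedge of two circles of length $1$. Let $\a$ run once around the first circle and four times around the second. This is a prime bottleneck loop of length $5$. The space $X$ is a union of $n+1$ sets of diameter at most $2/(n+1)$. So for $a>\diam(\a)$ and $b$ near $5/(2n+2)$ the selective Rips complex is a full simplex, and Theorem \ref{ThmA} fails for this non-simple loop.

Similarly, a closed hyperbolic surface has arbitrarily long simple closed geodesics, while its selective Rips complexes do not depend on $b$ once $b$ exceeds its diameter. So no single $n$ works for all of these loops.
\end{example}

\end{document}
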